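# Root-n density estimation for linear processes without invertibility, causality or short memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schick and Wefelmeyer showed that the marginal density of a causal, invertible, weakly dependent linear process can be estimated at rate $n^{-1/2}$. We show that none of these three properties is needed. One estimator attains this rate in supremum norm for two-sided filters of unknown, possibly infinite order, including filters with zeros on the unit circle and long memory with parameter $d<1/4$. The threshold is sharp: the minimax rate is $(\log n/n)^{1/2}$ at $d=1/4$ and $n^{2d-1}$ beyond it. In the non-Gaussian case we also estimate the filter at rate $n^{-1/2}$, with invertibility replaced by almost everywhere positivity of the spectral density.

## 1. Introduction

We observe $X_1,\dots,X_n$ from
$$X_t=\sum_{s\in\mathbb Z}a_s\varepsilon_{t-s},$$
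where the $\varepsilon_s$ are i.i.d. with mean zero, variance one and characteristic function $\phi$. The *model* $P=(a,\phi)$ is unknown. We want to estimate the density $h$ of $X_0$.

### Previous results

Root-n estimators of $h$ were found for invertible finite moving averages by Saavedra and Cao [9] and Schick and Wefelmeyer [10]. The most general result we know for an unknown infinite filter is that of Schick and Wefelmeyer [11]. They prove root-n consistency in supremum norm, with a Gaussian limit, under these assumptions:

- The filter is causal, has at least two nonzero terms, and satisfies $\sum s|a_s|<\infty$.
- The function $\sum a_sz^s$ has no zero in the closed unit disk.
- The innovations have four moments and a density $f$ with $f'$ and $xf'$ bounded and integrable.
- A bandwidth and a lag cutoff are matched to the decay of the inverse filter.

They name invertibility, fast decay and tuning as the price of the parametric rate. Truquet [13] treats nonlinear models with parametric dynamics and exponentially short memory. All these estimators use residuals from an inverse of the model.

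Under long memory, $a_s\sim cs^{d-1}$, kernel estimators are limited by the rate $n^{d-1/2}$ of the sample mean (Hall and Hart [3]; see also [7, 16]). For non-Gaussian filters that are not minimum phase, Lii and Rosenblatt [6] estimate the filter by bispectral smoothing. Root-n estimators are available in parametric models [14, 15].

### New results

Put $\langle x\rangle=1+|x|$ and $A(\lambda)=\sum a_se^{is\lambda}$. Integrals over the circle $\mathbb T$ use normalized measure. Define
$$\Lambda(u)=\sup_s\prod_{t\ne s}|\phi(a_tu)|.$$
This measures the smoothness of the law of $X_0$ after any one innovation is removed.

**Theorem 1.** *There is a single sequence of estimators $\hat h_n$ such that*
$$\|\hat h_n-h\|_\infty=O_P(n^{-1/2})$$
*for every model that satisfies (A), (Z), and at least one of (S1), (S2).*

- **(A)** $\mathbb E\varepsilon_0^4<\infty$, *and* $a_s=O(|s|^{-\alpha})$ *for some* $\alpha>3/4$.
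- **(Z)** $\int_{\mathbb T}|A|^{-p}<\infty$ *for some* $p>0$.
- **(S1)** *At least two $a_s$ are nonzero, and* $\int u^2|\phi(u)|^2du<\infty$.
- **(S2)** $\Lambda(u)=O(|u|^{-k})$ *for every* $k$.

The assumptions of [11] imply (A), (Z) and (S1). Since $p$ may be arbitrarily small, (Z) allows zeros of any finite order on the circle.

For innovations with four moments and $f'\in L^2$, the theorem therefore covers every stationary ARMA process that is not i.i.d. Examples are $\varepsilon_t-\varepsilon_{t-1}$, $\varepsilon_t+2\varepsilon_{t-1}$ and noncausal autoregressions. It also covers ARFIMA processes with $d<1/4$.

If $|a_s|\asymp s^{-\theta}$ as $s\to+\infty$, then (S2) holds for *every* innovation law, including discrete ones. Indeed, $|\phi(x)|\le e^{-x^2/4}$ near zero, so at least $c|u|^{1/\theta}$ factors of the product are bounded away from one.

To state the minimax result, let $\alpha\in(1/2,1)$ and $p\in(0,1]$. Define the classes
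$$\mathcal A(\alpha,K)=\{P:\ \mathbb E\varepsilon_0^4\le K,\ |a_s|\le K\langle s\rangle^{-\alpha}\},$$
$$\mathcal P(\alpha,p,k,K)=\Big\{P\in\mathcal A(\alpha,K):\ \int_{\mathbb T}|A|^{-p}\le K,\ \Lambda(u)\le K\langle u\rangle^{-k}\Big\}.$$
We measure non-Gaussianity by
$$\nu=\sup_{0<x\le1/4}x^{-5/2}\,|\log\phi(x)+x^2/2|,$$
which vanishes exactly for Gaussian innovations.

**Theorem 2.** *There is $k(\alpha,p)$ such that the following holds for $k\ge k(\alpha,p)$ and all sufficiently large $K$. Let $\mathcal P^*$ consist of the models in $\mathcal P(\alpha,p,k,K)$ with $\nu=0$ or $\nu\ge1/K$. Then*
$$\inf_{\hat h}\sup_{P\in\mathcal P^*}\mathbb E\|\hat h-h\|_\infty\asymp r_n(\alpha):=\begin{cases}n^{-1/2},&\alpha>3/4,\\ (\log n/n)^{1/2},&\alpha=3/4,\\ n^{1-2\alpha},&\alpha<3/4.\end{cases}$$

The memory parameter is $d=1-\alpha$.

**Theorem 3.** *There is a single sequence of estimators $\hat a$ with the following property. For every non-Gaussian model satisfying (A) and $A\ne0$ almost everywhere,*
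$$\sum_s\langle s\rangle^{-3/2}|\lambda_n\hat a_{s+l_n}-a_s|=O_P(n^{-1/2})$$
*for random shifts $l_n$ and scales $\lambda_n$ such that $l_n,\lambda_n,1/\lambda_n$ are $O_P(1)$.*

Every nonzero causal filter has $A\neq0$ almost everywhere, because $A$ then belongs to the Hardy space $H^2$.

### Method and scope

We fit the whole model to empirical characteristic functions by minimum distance. The main step is a deterministic inequality, Theorem 7: the density is a *Lipschitz* function of these weak statistics.

One fixed, crude inverse filter determines the coefficients through a contraction argument. Longer filters then determine $\phi(u)$, up to a Gaussian factor, at a cost polynomial in $u$. The remaining factors of $\prod_s\phi(a_su)$ absorb that cost. Finite moving averages with rough innovations need a sharper argument, given in Section 6.

Several ingredients come from earlier work. The alignment step adapts the extremal principle of blind deconvolution [2, 12]. The equations in Section 4 are analogues of the cross-cumulant equations in [12], with derivatives of log characteristic functions in place of cumulants, as in [17]. The mean correction in Section 3 is suggested by the expansion of Ho and Hsing [4].

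Our results concern rates. We do not obtain a limit law or an efficient algorithm. We do not prove uniformity as $\nu\downarrow0$, and we do not know whether (Z) can be weakened to $A\ne0$ almost everywhere in Theorem 1. As in [11], the mean is known to be zero, which matters under long memory.

## 2. A weak distance

Constants $C$ depend only on the parameters of the class under discussion, except in Section 6. Let $\mathbf e$ be the unit sequence at $0$. Put $\omega_s=\langle s\rangle^{-2\alpha}$ and $\|x\|_\omega=\sum\omega_s|x_s|$. We use the elementary bounds
$$\sum_s\langle s\rangle^{-\alpha}\langle s+t\rangle^{-\alpha}\le C\langle t\rangle^{1-2\alpha},\qquad \omega*\omega\le C\omega,\qquad\langle s+j\rangle\le\langle s\rangle\langle j\rangle.\tag{1}$$

Let $\gamma_t=\mathbb EX_tX_0$. For a finitely supported real sequence $w$, put $c=w*a$ and $Y=(w*X)_0=\sum c_s\varepsilon_{-s}$. Define
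$$V(w)=\mathbb EY^2,\qquad\Phi(w)=\mathbb Ee^{iY}=\prod_s\phi(c_s),$$
$$\Gamma_t(w)=\mathbb EX_te^{iY}=-i\sum_sa_{t+s}\phi'(c_s)\prod_{j\ne s}\phi(c_j).\tag{2}$$

Let $\mathcal B_m$ be the set of sequences $b$ supported in $[-m,m]$, with entries in $m^{-1}\mathbb Z$ and $\|b\|_1\le m$. Then $\log|\mathcal B_m|\le Cm^2$. A *test filter of size $m$* is $w=vb$ with $b\in\mathcal B_m$ and $|v|\le1$. For such a filter,
$$|c_s|\le C|v|m^2\langle s\rangle^{-\alpha}.\tag{3}$$

On $(0,1]$, let $\mu(dv)=v^{-2}(1+\log(1/v))^{-2}dv$. This measure dominates Lebesgue measure, and $\int v\,d\mu=1$. Quantities belonging to a second model $\tilde P$ carry a tilde. Define
$$\mathsf d_\alpha(P,\tilde P)=\sum_t\omega_t\Big(|\gamma_t-\tilde\gamma_t|+\sum_{m\ge1}m^{-11}\int_0^1\max_{b\in\mathcal B_m}|\Gamma_t(vb)-\tilde\Gamma_t(vb)|\,\mu(dv)\Big).$$
This is the norm distance between two arrays in a separable Banach space.

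Since $\partial_v\Phi(vb)=i\sum_jb_j\Gamma_{-j}(vb)$, every test filter of size $m$ satisfies
$$|V(w)-\tilde V(w)|+|\Phi(w)-\tilde\Phi(w)|\le Cm^{14}\,\mathsf d_\alpha(P,\tilde P).\tag{4}$$

Call $b$ an *$\eta$-inverse* of $a$ if $\|b*a-\mathbf e\|_2\le\eta$.

**Lemma 4.** *Suppose $|a_s|\le K\langle s\rangle^{-\alpha}$ and $A\ne0$ almost everywhere. For $U\ge1$ and $0<\eta\le1$, there are $m$ and $b\in\mathcal B_m$ with $\|b*a-U\mathbf e\|_2\le\eta$. If $\int_{\mathbb T}|A|^{-p}\le K$, one can take $m\le C(U/\eta)^\beta$, where $\beta=\beta(\alpha,p)\ge1$.*

*Proof.* Let $A_L$ be the Fourier series of $A$ truncated at $\pm L$, and set $B=\overline{A_L}/(|A_L|^2+\tau^2)$ with $0<\tau\le1$. Then $|B|\le1/\tau$ and
$$1-AB=\frac{\tau^2}{|A_L|^2+\tau^2}+(A_L-A)B.$$
The map $x\mapsto\tau^2/(x^2+\tau^2)$ is $1/\tau$-Lipschitz, so
$$\|1-AB\|_2\le\Big\|\frac{\tau^2}{|A|^2+\tau^2}\Big\|_2+C\tau^{-1}L^{1/2-\alpha}.$$
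The first term tends to zero with $\tau$. Under the integral bound it is at most $(K\tau^p)^{1/2}$.

The Fourier coefficients $b_s$ of $B$ are real, and $\|B'\|_\infty\le CL^2\tau^{-2}$. By Cauchy–Schwarz,
$$\|b\|_1\le CL^2\tau^{-2},\qquad\sum_{|s|>M}|b_s|\le CL^2\tau^{-2}M^{-1/2}.$$
Choose $1/\tau$, $L$ and $M$ successively large, so that $b$ truncated at $\pm M$ is an $\eta/(2U)$-inverse. Multiply by $U$ and round to multiples of $1/m$, with $m$ large. Rounding changes $b*a$ by at most $(2M+1)\|a\|_2/m$ in $\ell^2$. Under the integral bound, each choice is polynomial in $U/\eta$. ∎

## 3. Estimation in the weak distance

Let bars denote averages over $n/4<j\le3n/4$. For $m,|t|\le n/4$ and $w=vb$ with $b\in\mathcal B_m$, put
$$Z_j=X_{j+t},\qquad Y_j=(w*X)_j,\qquad\hat\Phi=\overline{e^{iY}},\qquad F=\overline{Z(e^{iY}-1)}.$$
Define
$$\hat\gamma_t=\overline{ZX},\qquad\hat\Gamma_t(w)=F-(\hat\Phi-1)\bar Z-iF\bar Y.$$
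Set all entries with $m>n/4$ or $|t|>n/4$ equal to zero. Call the resulting array $\hat P_n$.

**Proposition 5.** *For $\alpha,\alpha'\in(1/2,1)$ and $P\in\mathcal A(\alpha,K)$,*
$$\mathbb E\,\mathsf d_{\alpha'}(\hat P_n,P)\le Cr_n(\alpha).$$

*Proof.* Write $r_n=r_n(\alpha)$. It suffices to show, uniformly in $t$ and $0<v\le1$, that
$$\mathbb E|\hat\gamma_t-\gamma_t|\le Cr_n,\qquad\mathbb E\max_{b\in\mathcal B_m}|\hat\Gamma_t(vb)-\Gamma_t(vb)|\le Cvm^9r_n.\tag{5}$$
By (1)–(3), $|\gamma_t|\le C\langle t\rangle^{1-2\alpha}$ and $|\Gamma_t(vb)|\le Cvm^2\langle t\rangle^{1-2\alpha}$. This proves (5) for the entries set to zero.

*A maximal inequality.* For a random vector $T$ indexed by $\mathcal B_m$, write $[T]^2=\mathbb E\max_b|T_b|^2$. Let $\nabla_lT$ be the change in $T$ when $\varepsilon_l$ is replaced by an independent copy $\varepsilon_l'$.

Martingale differences in $\ell^q$, $q\ge2$, satisfy $\mathbb E\|\sum d_l\|_q^2\le(q-1)\sum\mathbb E\|d_l\|_q^2$ [8]. The Doob differences of $T$ are conditional expectations of the $\nabla_lT$. Taking $q=2+\log|\mathcal B_m|$ gives
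$$[T-\mathbb ET]^2\le Cm^2\sum_l[\nabla_lT]^2.\tag{6}$$
Apply (6) again to each $\nabla_lT$, conditionally on $(\varepsilon_l,\varepsilon_l')$:
$$[T-\mathbb ET]^2\le Cm^4\Big(\sum_l[\nabla_l\mathbb E(T\mid\varepsilon_l)]^2+\sum_{k\ne l}[\nabla_k\nabla_lT]^2\Big).\tag{7}$$

*The main term.* Write $\Phi=\Phi(w)$ and $\Gamma=\Gamma_t(w)$, and set
$$g_j=Z_j(e^{iY_j}-1)-(\Phi-1)Z_j-i\Gamma Y_j.$$
Then $\mathbb Eg_j=\Gamma$. Let $\theta_{jl}=\langle j-l\rangle^{-\alpha}+\langle j+t-l\rangle^{-\alpha}$. The coefficients $z_l,y_l$ of $\varepsilon_l$ in $Z_j,Y_j$ satisfy $|z_l|\le C\theta_{jl}$ and $|y_l|\le Cvm^2\theta_{jl}$.

Let $\Phi^\circ,\Gamma^\circ$ be $\Phi,\Gamma$ computed with $\varepsilon_l$ replaced by zero. Then
$$\mathbb E(g_j\mid\varepsilon_l=x)-\Gamma^\circ=\Gamma^\circ(e^{iy_lx}-1-iy_lx)+iy_lx(\Gamma^\circ-\Gamma)+z_lx(\Phi^\circ e^{iy_lx}-\Phi).$$
We have $|\Gamma^\circ|\le C$, $|\Gamma^\circ-\Gamma|\le C(|y_l|+|z_l|)$ and $|\Phi^\circ-\Phi|\le|y_l|$. So the right side has modulus at most $Cvm^4\theta_{jl}^2(1+x^2)$.

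For $k\ne l$, the mixed derivative of $g_j$ in $\varepsilon_k,\varepsilon_l$ is
$$(iz_ky_l+iz_ly_k-y_ky_lZ_j)e^{iY_j}.$$
Integrating in both variables and using four moments gives $[\nabla_k\nabla_lg_j]\le Cvm^4\theta_{jk}\theta_{jl}$.

By (1),
$$\sum_{k,l}\Big(\frac1n\sum_j\theta_{jk}\theta_{jl}\Big)^2=\frac1{n^2}\sum_{j,j'}\Big(\sum_l\theta_{jl}\theta_{j'l}\Big)^2\le\frac Cn\sum_{|s|\le n}\langle s\rangle^{2-4\alpha}\le Cr_n^2.$$
Thus (7) and Minkowski's inequality give $[\bar g-\Gamma]\le Cvm^6r_n$. The same calculation with $g_j=X_{j+t}X_j$ proves the first bound in (5).

*The correction terms.* Since $\sum_l(n^{-1}\sum_j\theta_{jl})^2\le Cn^{1-2\alpha}\le Cr_n$, we have $[\bar Z]\le Cr_n^{1/2}$, and (6) gives
$$[\bar Y]+[\hat\Phi-\Phi]\le Cvm^3r_n^{1/2}.$$
Hence $[F-\Gamma]\le Cm^6r_n^{1/2}$. Finally,
$$\hat\Gamma_t(w)-\Gamma=(\bar g-\Gamma)-(\hat\Phi-\Phi)\bar Z-i(F-\Gamma)\bar Y,$$
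and Cauchy–Schwarz proves (5). ∎

The *minimum distance estimator* over a class $\mathcal C$ is a model $\hat Q\in\mathcal C$ that minimizes $\mathsf d_\alpha(\hat P_n,\cdot)$ to within $1/n$. We choose it measurably from a countable dense subset. If $P\in\mathcal C$, then
$$\mathsf d_\alpha(\hat Q,P)\le2\,\mathsf d_\alpha(\hat P_n,P)+1/n.\tag{8}$$

## 4. Stability of the filter

To *renormalize* a model is to replace $(a_s,\varepsilon_s)$ by $(a_{s+l}/\lambda,\lambda\varepsilon_{s-l})$, with $|l|\le C$ and $\lambda^2\in[1/2,2]$. This changes neither the process nor $\Lambda$. The innovation variance becomes $\sigma^2=\lambda^2$.

For $|x|\le1/2$ we have $|\phi(x)-1|\le1/4$, so we may define
$$\kappa(x)=\log\phi(x)+\sigma^2x^2/2,\qquad S=\kappa'.$$
The third moment gives a constant $C_0=C_0(K)$ with
$$|\kappa(x)|\le C_0|x|^3,\qquad|S(x)|\le C_0x^2,\qquad|S'(x)|\le C_0|x|.\tag{9}$$

**Proposition 6.** *For each $K$ there is $\eta_K>0$ with the following property. Let $P,\tilde P\in\mathcal A(\alpha,K)$ satisfy $\max(\nu,\tilde\nu)\ge1/K$. Suppose each of $a,\tilde a$ has an $\eta_K$-inverse in $\bigcup_{m\le M}\mathcal B_m$. If $\delta=\mathsf d_\alpha(P,\tilde P)\le\delta_0$, then after renormalization*
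$$\|a-\tilde a\|_\omega+\int_0^{1/2}|S-\tilde S|\,d\mu\le C\delta.\tag{10}$$
*Here $C$ and $\delta_0>0$ depend only on $\alpha,K,M$.*

*Proof.* **Step 1: alignment.** By symmetry, assume $\nu\ge\tilde\nu$. By (9), the supremum defining $\nu$ is attained at some $x_*\ge(C_0K)^{-2}$. So $|\kappa(x_*)|=\nu x_*^{5/2}\ge\nu_1$, where $\nu_1>0$ depends only on $K$.

Let $b$ be the given inverse of $a$. Put $c=b*a$, $\tilde c=b*\tilde a$ and $t=\max(1,\|c\|_2,\|\tilde c\|_2)$. By (4), $t\le1+\eta_K+C\delta$. For $w=x_*b/t$,
$$\sum_s\kappa(x_*c_s/t)=\log\Phi(w)+V(w)/2,$$
and likewise for $\tilde P$. By (4) and (9),
$$\nu x_*^{5/2}-C_K\eta_K-C\delta\le\Big|\sum_s\tilde\kappa(x_*\tilde c_s/t)\Big|\le\nu x_*^{5/2}\|\tilde c\|_\infty^{1/2},$$
where $C_K$ depends only on $K$.

Thus $\|\tilde c\|_\infty$ and $\|\tilde c\|_2$ are both close to one. So $\tilde c$ is close to a signed shift of $\mathbf e$, and (3) bounds the shift. Given $\eta\in(0,1/2]$, we can therefore choose $\eta_K$ in terms of $(K,\eta)$, then choose $\delta_0$, and renormalize so that
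$$c_0=\tilde c_0=1,\qquad\|c-\mathbf e\|_2\le\eta,\qquad\|\tilde c-\mathbf e\|_2\le\eta.$$
After renormalization, $\int_0^{1/2}|S(v)|dv\ge\nu_1$. We will fix $\eta$ in terms of $K$ alone.

**Step 2: a norm adapted to dilations.** For $L\ge1$, put $\ell(v)=1+L^{-1}\log(1/v)$ and
$$N(F)=\int_0^{1/2}\frac{|F(v)|}{v^2\ell(v)^2}\,dv.$$
This lies between $\int_0^{1/2}|F|d\mu$ and $L^2$ times that integral.

Write $F^{[r]}(v)=F(rv)$. Since $\ell(rv)\le\ell(r)\ell(v)$ for $r,v\in(0,1]$, a change of variable gives
$$N(F^{[r]})\le|r|\,\ell(|r|)^2N(F)\qquad(0<|r|\le1)\tag{11}$$
whenever $|F|$ is even. This applies to $S$ and $S-\tilde S$, which also vanish at zero.

We have $\ell(r)^2-1\le L^{-1}(1+\log(1/r))^2$. By (3), we can therefore fix $L=L(\alpha,K,M,\eta)$ so that
$$\sum_{s\ne0}\tilde c_s^2\,\ell(|\tilde c_s|)^4\le4\eta^2.\tag{12}$$

Put $x=c-\tilde c$ and $F=S-\tilde S$. Let $\rho_0=0$ and $\rho_s=\max(|c_s|,|\tilde c_s|)$ for $s\ne0$. For $s\neq0$, and whatever the value of $L$,
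$$N(S)\ge\nu_1,\qquad N(S^{[c_s]})\le C_0\rho_s^2,\qquad N(S^{[c_s]}-S^{[\tilde c_s]})\le C_0\rho_s|x_s|.\tag{13}$$

**Step 3: the equations.** For $0<v\le1/2$, we have $|\Phi(vb)|\ge1-V(vb)/2\ge1/2$. By (2),
$$G_t(v):=\sum_sa_{t+s}S(vc_s)=\frac{i\Gamma_t(vb)}{\Phi(vb)}+v\sum_jb_j\gamma_{t+j}.$$
Set $H_t=\sum_jb_jG_{t-j}=\sum_sc_{t+s}S^{[c_s]}$, and
$$R_t=N(G_t-\tilde G_t)+N(H_t-\tilde H_t).$$
The definition of $\mathsf d_\alpha$, (4) and the bound $|\Gamma_t(vb)|\le Cv$ give
$$\|R\|_\omega\le C\delta.\tag{14}$$
Also,
$$H_t-\tilde H_t=x_tS+\tilde c_tF+\sum_{s\ne0}\Big(x_{t+s}S^{[c_s]}+\tilde c_{t+s}(S^{[c_s]}-S^{[\tilde c_s]})+\tilde c_{t+s}F^{[\tilde c_s]}\Big).\tag{15}$$

Take $t=0$, where $x_0=0$ and $\tilde c_0=1$. By (11) and (12), the terms containing $F^{[\tilde c_s]}$ contribute at most $2\eta^2N(F)$. Since $N(F)<\infty$ by (9), we get
$$N(F)\le2R_0+4C_0\sum_s\rho_s^2|x_s|.\tag{16}$$
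For general $t$, (15) gives
$$\nu_1|x_t|\le R_t+3N(F)+C_0\sum_s\rho_s^2|x_{t+s}|+C_0\sum_s|\tilde c_{t+s}|\rho_s|x_s|.\tag{17}$$

**Step 4: contraction.** Note that $|\tilde c_{t+s}|\rho_s\le\eta\mathbf e_{t+s}+\rho_{t+s}^2+\rho_s^2$. Put
$$\xi_t=|x_t|+|x_{-t}|,\qquad\pi_s=C_1(\rho_s^2+\rho_{-s}^2+\eta\mathbf e_s),\qquad y=\sum_s\pi_s\xi_s.$$
If $C_1$ is a sufficiently large multiple of $C_0/\nu_1$, then (14), (16) and (17) give the coordinatewise inequality
$$\xi\le R'+\pi*\xi+y,\qquad R'\ge0,\quad\|R'\|_\omega\le C\delta.$$
Fix $\eta$ so that $C_1(4\eta^2+\eta)\le1/4$. Then $\|\pi\|_1\le1/4$, and $\pi\le C\omega$ by (3).

If $j$ integers sum to $s$, one of them has modulus at least $|s|/j$. Hence
$$(\pi^{*j})_s\le j4^{1-j}\sup_{|t|\ge|s|/j}\pi_t\le Cj^34^{-j}\omega_s,$$
a simple case of Kesten's bound for heavy-tailed convolutions. So $\Pi=\sum_{j\ge0}\pi^{*j}$ satisfies $\Pi\le C\omega$ and $\|\Pi\|_1\le4/3$. By (1), convolution with $\Pi$ is bounded in $\|\cdot\|_\omega$.

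Since $\xi$ is bounded, iteration gives $\xi\le\Pi*R'+4y/3$. Summing against $\pi$ gives $y\le C\delta+y/3$. Therefore $\|x\|_\omega\le C\delta$, and (16) gives $N(F)\le C\delta$.

Finally, let $z=a-\tilde a$. The analogue of (15) for $G_t-\tilde G_t$ yields
$$\nu_1|z_t|\le R_t+CN(F)+C_0\sum_s\rho_s^2|z_{t+s}|+C\sum_s(\omega_{t+s}+\omega_s)|x_s|.$$
Thus $|z|\le R''+\pi*|z|$ with $\|R''\|_\omega\le C\delta$. Iterating gives $\|z\|_\omega\le C\delta$. ∎

Solving for a log characteristic function from a sum of its dilations, as in (16), is a classical device in characterization problems [5].

## 5. Stability of the density

**Theorem 7.** *There is $k(\alpha,p)$ such that the following holds for $k\ge k(\alpha,p)$. If $P,\tilde P\in\mathcal P(\alpha,p,k,K)$, and $\tilde\nu=0$ or $\tilde\nu\ge1/K$, then*
$$\|h-\tilde h\|_\infty\le C\,\mathsf d_\alpha(P,\tilde P).$$

*Proof.* Let $\delta=\mathsf d_\alpha(P,\tilde P)$. The case $\delta=0$ follows from (4). The densities are uniformly bounded, so we may assume that $\delta$ is positive and small. By Jensen's inequality, $\gamma_0,\tilde\gamma_0\ge K^{-2/p}$.

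**Step 1: reduction to (10).** If $\tilde\nu\ge1/K$, then Lemma 4 and Proposition 6 give (10).

Suppose instead that $\tilde P$ is Gaussian. Take a $1/10$-inverse $b$ of $a$, and rescale $P$ so that $c=b*a$ has $c_0=1$. Then $\|c-\mathbf e\|_2\le\eta:=1/9$. Choose $L$ as in (12), with $c$ in place of $\tilde c$.

Since $\tilde G_t=0$, the argument for (14) gives $N(H_0)\le C\delta$. From $H_0=S+\sum_{s\ne0}c_sS^{[c_s]}$ we get $N(S)\le C\delta+2\eta^2N(S)$. Hence $N(S)\le C\delta$.

Now replace $\tilde P$ by the Gaussian model with the same filter and innovation variance as $P$. This changes $\tilde h$ by $O(\delta)$ and $\tilde\Phi(w)$ by at most $|V(w)-\tilde V(w)|/2$. So (4), with $\delta$ on the right, and (10) both hold for the new pair.

In either case, we will use only (4), (10), the moment and coefficient bounds, and $|\tilde\Phi(u\mathbf e)|\le C\langle u\rangle^{-k}$ as information about $\tilde P$.

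Fix $q\in(1/\alpha,2)$. Since $v(1+\log(1/v))$ is increasing on $(0,1]$, (10) gives
$$|\kappa(x)-\tilde\kappa(x)|\le C\delta x^2(1+\log(1/|x|))^2\le C\delta|x|^q\qquad(|x|\le1/2).\tag{18}$$
Put $\theta=(2\alpha-1)/6$. Splitting at $|s|=\delta^{-1/3}$ gives $\|a-\tilde a\|_2\le C\delta^\theta$. Comparing $\gamma_0=\sigma^2\|a\|_2^2$ with $\tilde\gamma_0$ then gives $|\sigma^2-\tilde\sigma^2|\le C\delta^\theta$.

These last two bounds are weaker than $O(\delta)$. The next step cancels the resulting Gaussian factors exactly.

**Step 2: comparing factors.** Define
$$\chi(x)=e^{\tilde\sigma^2x^2/2}\tilde\phi(x),\qquad D(x)=\phi(x)-e^{-\sigma^2x^2/2}\chi(x).$$
The third moment gives $|\chi'(x)|\le Cx^2e^{\tilde\sigma^2x^2/2}$ for all $x$. By (18), $|D(x)|\le C\delta|x|^q$ for $|x|\le1/2$.

Let $w$ be a test filter of size $m\le\delta^{-\theta/4}$. Put $c=w*a$, $\tilde c=w*\tilde a$ and
$$z_s=\phi(c_s),\qquad\tilde z_s=e^{-\sigma^2c_s^2/2}\chi(\tilde c_s).$$
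Then
$$\prod_sz_s=\Phi(w),\qquad\prod_s\tilde z_s=\tilde\Phi(w)\,e^{(\tilde V(w)-V(w))/2}.\tag{19}$$
For any numbers $x_s$ between $c_s$ and $\tilde c_s$,
$$\sum_s|\tilde\sigma^2x_s^2-\sigma^2c_s^2|\le Cm^2\delta^\theta\le1.$$
So every subproduct of the $\tilde z_s$ has modulus at most $2$. The bound on $\chi'$, together with (1), (3) and (10), gives
$$\sum_s|z_s-\tilde z_s-D(c_s)|\le C\sum_s(c_s^2+\tilde c_s^2)|c_s-\tilde c_s|\le Cm^7\delta.\tag{20}$$
Since $\|c\|_q\le Cm$, it follows that
$$\sum_{s:\,|c_s|\le1/2}|z_s-\tilde z_s|\le Cm^7\delta.\tag{21}$$

**Step 3: isolating one factor.** Given $x$, Lemma 4 provides $b\in\mathcal B_m$ with
$$m\le C\langle x\rangle^\beta,\qquad\|b*a-2\langle x\rangle\mathbf e\|_2\le1/4.$$
Then $w=xb/(b*a)_0$ is a test filter with $c_0=x$ and $\sum_{s\ne0}c_s^2\le1/16$. In particular, $|\prod_{s\ne0}z_s|\ge1/2$.

Suppose $m\le\delta^{-\theta/4}$. By (21), the products of $z_s$ and of $\tilde z_s$ over $s\ne0$ differ by at most $Cm^7\delta$. By (4) and (19), the full products differ by at most $Cm^{14}\delta$. Hence $|z_0-\tilde z_0|\le Cm^{14}\delta$, and (20) gives
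$$|D(x)|\le C\langle x\rangle^{14\beta}\delta\qquad\text{whenever }C\langle x\rangle^\beta\le\delta^{-\theta/4}.\tag{22}$$

**Step 4: Fourier inversion.** Set
$$J=14\beta+2,\qquad\tau=\min\Big(\frac\theta{8\beta},\frac1{2J+1}\Big),\qquad k(\alpha,p)=1+\lceil1/\tau\rceil,\qquad T=\delta^{-\tau}.$$
For $|u|\le T$, take $w=u\mathbf e$, a test filter of size at most $\langle u\rangle$. At most $C\langle u\rangle^2$ indices satisfy $|a_su|>1/2$, and (22) applies to each of them. By (20)–(22),
$$\Delta:=\sum_s|z_s-\tilde z_s|\le C\langle u\rangle^J\delta\le1.$$

Expand $\prod_s(z_s+(\tilde z_s-z_s))$. The linear terms total at most $\Lambda(u)\Delta$. Since $|z_s|\le1$, the higher terms total at most $e^\Delta-1-\Delta\le\Delta^2$. With (19) and $|\gamma_0-\tilde\gamma_0|\le\delta$, this gives
$$|\Phi(u\mathbf e)-\tilde\Phi(u\mathbf e)|\le C\delta\langle u\rangle^{J-k}+C\delta^2\langle u\rangle^{2J}\qquad(|u|\le T).$$
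For $|u|>T$, both characteristic functions are bounded by $C\langle u\rangle^{-k}$. Therefore
$$\|h-\tilde h\|_\infty\le C\big(\delta+\delta^2T^{2J+1}+T^{1-k}\big)\le C\delta.\qquad∎$$

## 6. Finite moving averages

For finite filters, $\Lambda$ may decay too slowly for Theorem 7. For $q\ge1$, let $\mathcal M(q,K)$ consist of the models in $\mathcal A(3/4,K)$ with $a$ supported in $[0,q]$ and
$$|a_0|,\ |a_q|,\ \nu\ \ge1/K,\qquad\int u^2|\phi(u)|^2du\le K.$$
The roots of $\sum a_sz^s$ may lie anywhere.

**Proposition 8.** *There is an estimator with $\|\hat h-h\|_\infty=O_P(n^{-1/2})$ for every $P\in\mathcal M(q,K)$.*

*Proof.* **Step 1: the coefficients.** Factoring $\sum a_sz^s$ and applying Hölder's inequality shows that $\int_{\mathbb T}|A|^{-1/(2q)}$ is bounded on the class. So Lemma 4 and Proposition 6 apply.

Let $\hat a$ be the filter of the minimum distance estimator over $\mathcal M(q,K)$, computed from the first half of the sample. By Proposition 5 and (8), we have (10) with $\delta=O_P(n^{-1/2})$. The lower bounds on the end coefficients force the two shifts to agree when $\delta$ is small. Comparing variances then gives $\hat a=\pm a+O_P(n^{-1/2})$.

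The estimator below is unchanged when $\hat a$ changes sign, so we assume the plus sign. From now on, constants may depend on $P$.

**Step 2: a good inverse exists.** Let $m=\lfloor\sqrt n/10\rfloor$ and $M=\lfloor m/(2q)\rfloor$. Write $\sum a_sz^s=Q(z)\prod_i(1-\zeta_iz)$, where $|\zeta_i|=1$ and $Q$ has no zero on the circle. The polynomials $B_i(z)=\sum_{0\le j<M}(1-j/M)(\zeta_iz)^j$ satisfy
$$(1-\zeta_iz)B_i(z)=1-\frac1M\sum_{j=1}^M(\zeta_iz)^j.$$
The subtracted term has coefficients of $\ell^1$ norm $1$ and $\ell^2$ norm $M^{-1/2}$.

Multiply $\prod_iB_i$ by the Laurent series of $1/Q$, truncated at $\pm m/2$. That series has exponentially decaying coefficients, and the $j$th coefficient of $\prod_iB_i$ has modulus at most $\langle j\rangle^q$. We obtain a real filter $b^*$, supported in $[-m,m]$, with
$$\|b^**a-\mathbf e\|_2=O(n^{-1/4}),\qquad|b^*|_\circ=O(1),\qquad\text{where }|b|_\circ^2=\sum_{|s|\le q}b_s^2.$$

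**Step 3: estimating an inverse.** Let $N=2m+q+1$ and $I=\{m+1,\dots,m+4N^2\}$. Over filters supported in $[-m,m]$, let $\hat b$ minimize
$$\frac1{|I|}\sum_{j\in I}(b*X)_j^2-2(b*\hat a)_0+n^{-1/2}|b|_\circ^2.$$
For large $n$ this uses only the first half of the sample.

Put $x=b*a-\mathbf e$ and $\Sigma_{st}=|I|^{-1}\sum_{j\in I}\varepsilon_{j-s}\varepsilon_{j-t}$ for $-m\le s,t\le m+q$. Up to a term independent of $b$, the criterion equals
$$x^\top\Sigma x+2x^\top(\Sigma\mathbf e-\mathbf e)-2(b*(\hat a-a))_0+n^{-1/2}|b|_\circ^2.\tag{23}$$
Here $\mathbb E\|\Sigma\mathbf e-\mathbf e\|_2^2\le CN/|I|=O(n^{-1/2})$, and $\mathbb E\Sigma$ is the identity. So (23) is $O_P(n^{-1/2})$ at $b^*$.

We use the Bai–Yin theorem [1]. For i.i.d. standardized entries with four moments, it states that the smallest eigenvalue of the sample covariance matrix tends to $(1-\sqrt y)^2$ when the ratio of dimension to sample size tends to $y\in(0,1)$.

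Splitting $I$ into residue classes modulo $N$ expresses $\Sigma$ as an average of $N$ identically distributed such matrices, with $y=1/4$. By Markov's inequality, with probability tending to one, at least half of them have smallest eigenvalue at least $1/5$. Then $x^\top\Sigma x\ge\|x\|_2^2/10$ for all $x$, and $\hat b$ is well defined.

Comparing $\hat b$ with $b^*$ gives, for $x=\hat b*a-\mathbf e$,
$$\tfrac1{10}\|x\|_2^2+n^{-1/2}|\hat b|_\circ^2\le O_P(n^{-1/4})\|x\|_2+O_P(n^{-1/2})(1+|\hat b|_\circ).$$
Hence $\|x\|_2=O_P(n^{-1/4})$ and $|\hat b|_\circ=O_P(1)$.

Write $\hat b*a=c_0\mathbf e+r$ with $r_0=0$, and put $t_s=\hat a_s/(\hat b*\hat a)_0$. Since $(\hat b*\hat a)_0=c_0+O_P(n^{-1/2})$ and $r$ has at most $N$ nonzero terms,
$$\|r\|_2=O_P(n^{-1/4}),\qquad\|r\|_1=O_P(1),\qquad\lambda_s:=c_0t_s=a_s+O_P(n^{-1/2}).\tag{24}$$

**Step 4: the density.** Let $\hat\phi(u)$ be the average of $e^{iu(\hat b*X)_j}$ over $0.6n<j\le0.9n$. Define
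$$\hat h(x)=\frac1{2\pi}\int_{|u|\le n^{1/4}}e^{-iux}\prod_{s=0}^q\hat\phi(t_su)\,du,$$
and set $\hat h=0$ if any ingredient is undefined. Condition on the first half of the sample, which for large $n$ is independent of the innovations used here.

Put $W_j=e^{iu(r*\varepsilon)_j}$ and $\xi_j=e^{iuc_0\varepsilon_j}-\phi(c_0u)$. Let $W(u)$ and $R(u)$ be the averages of $W_j$ and $\xi_jW_j$. Then
$$\hat\phi(u)=\phi(c_0u)W(u)+R(u),\qquad|W|\le1,\quad|R|\le2.$$
By (24), the averages of $(r*\varepsilon)_j$ and of its square are both $O_P(n^{-1/2})$. Thus
$$\sup_u\langle u\rangle^{-2}|W(u)-1|=O_P(n^{-1/2}).\tag{25}$$

For $j\ne l$, let $W_j^{(l)}$ be $W_j$ with $\varepsilon_l$ replaced by zero. The variable $\xi_j$ is centered, and $W_j$ does not involve $\varepsilon_j$. So
$$\big|\mathbb E\,\xi_jW_j\overline{\xi_lW_l}\big|=\Big|\mathbb E\,\xi_j\overline{\xi_l}\,(W_j-W_j^{(l)})\overline{(W_l-W_l^{(j)})}\Big|\le4u^2|r_{j-l}r_{l-j}|,$$
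where bars now denote complex conjugation. Consequently,
$$\mathbb E|R(u)|^2\le Cn^{-1}(1+u^2\|r\|_2^2),$$
which is $O_P(1/n)$ uniformly for $|u|\le Cn^{1/4}$.

Expand $\prod_s\hat\phi(t_su)$ and integrate absolute values over $|u|\le n^{1/4}$. Recall that $\langle u\rangle\phi\in L^2$, so $\phi\in L^1$.

- Terms with at least two factors $R$ contribute $O_P(n^{-3/4})$.
- Terms with one factor $R$ retain $\phi(\lambda_0u)$ or $\phi(\lambda_qu)$. They contribute $O_P(n^{-1/2})$.
- By (25), the remaining term differs from $\prod_s\phi(\lambda_su)$ by $O_P(n^{-1/2})$ in $L^1$, because $\int\langle u\rangle^2|\phi(\lambda_0u)\phi(\lambda_qu)|du=O_P(1)$.

The innovation density $f$ is bounded, so $xf\in L^2$ and $\phi'\in L^2\cap L^\infty$. By Cauchy–Schwarz, each partial derivative of $\lambda\mapsto\prod_s\phi(\lambda_su)$ is bounded in $L^1(du)$ for $\lambda$ near $a$. Replacing $\lambda$ by $a$ therefore costs $O_P(n^{-1/2})$.

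Finally, $\int_{|u|>n^{1/4}}|\phi(a_0u)\phi(a_qu)|du=O(n^{-1/2})$. Fourier inversion completes the proof. ∎

## 7. Proofs of Theorems 1–3

### Selecting a class

In this subsection and the next two, $\mathsf d=\mathsf d_{3/4}$. Say that models *converge* if their filters converge in $\ell^2$ and their innovation laws converge weakly.

Each $\mathcal A(3/4,K)$ is sequentially compact, by the coefficient bound and the fourth moment bound. On it, $\Phi(w)$ is continuous for each $w$, and $\nu$ is continuous by (9). The classes $\mathcal P(3/4,p,k,K)$ and $\mathcal M(q,K)$ are closed, by Fatou's lemma and pointwise convergence of the products defining $\Lambda$.

Let $\mathcal C_1,\mathcal C_2,\dots$ be nonempty closed classes, each contained in some $\mathcal A(3/4,K)$. Let $\hat\jmath$ be the least minimizer of
$$\mathsf d(\hat P_n,\mathcal C_j)+jn^{-1/2}.$$

**Lemma 9.** *If $P$ satisfies (A) and lies in some $\mathcal C_{j_0}$, then $\hat\jmath=O_P(1)$. With probability tending to one, $\mathcal C_{\hat\jmath}$ contains a model generating the same process as $P$.*

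*Proof.* By Proposition 5, the criterion at $j_0$ is $O_P(n^{-1/2})$. So $\hat\jmath=O_P(1)$, and any fixed $j$ with $\mathsf d(P,\mathcal C_j)>0$ is selected with probability tending to zero.

If $\mathsf d(P,\mathcal C_j)=0$, compactness and (4) give a model in $\mathcal C_j$ with the same $\Phi(w)$ as $P$ for all test filters. These include all finitely supported rational sequences, so the two processes have the same law. ∎

### Proof of Theorem 1

List the nonempty classes $\mathcal P(3/4,1/i,k(3/4,1/i),K)$ and $\mathcal M(q,K)$, for positive integers $i,q,K$. We check that every model in Theorem 1 belongs to one of them, after a shift.

This is clear under (S2). Under (S1), $\phi$ is 1-Lipschitz, so $|\phi|\ge|\phi(u)|/2$ on an interval of length $|\phi(u)|$ around $u$. Hence $|\phi(u)|=O(|u|^{-2/3})$. So (S2) holds if infinitely many $a_s$ are nonzero. It also holds if the innovations are Gaussian. Every remaining model lies in some $\mathcal M(q,K)$.

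Select a class by Lemma 9. If it is of the first kind, output the density of its minimum distance estimator. If it is of the second kind, output the estimator of Proposition 8.

For each fixed class containing the true process, the error is $O_P(n^{-1/2})$. For the first kind this follows from Proposition 5, (8) and Theorem 7, with $K$ enlarged if $0<\nu<1/K$. For the second kind it is Proposition 8. Since $\hat\jmath=O_P(1)$, the theorem follows. ∎

### Proof of Theorem 3

For positive integers $K,M$, consider the models in $\mathcal A(3/4,K)$ that have $\nu\ge1/K$ and an $\eta_K$-inverse in $\mathcal B_M$. These classes are closed. By Lemma 4, they cover the models in the theorem.

Select a class by Lemma 9, and let $\hat a$ be the filter of its minimum distance estimator. Propositions 5 and 6 and (8) give the claim for a model $Q$ in that class generating the true process.

The models $Q$ and $P$ have the same spectral density, so both have $\eta$-inverses for every $\eta>0$. Proposition 6 with $\delta=0$ shows that their filters agree up to shift and scale. ∎

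### Proof of Theorem 2

For the upper bound, use the $\mathsf d_\alpha$ minimum distance estimator over $\mathcal P(\alpha,p,k,K)$. Apply Proposition 5, (8) and Theorem 7.

For the lower bound, take Gaussian innovations and a small constant $c_1\le1/4$. Put $T=\sum_{|s|\le n}\langle s\rangle^{2-4\alpha}\asymp nr_n^2$, and define
$$a_s=\mathbf e_s+\langle s\rangle^{-\alpha}(1-|s|/n)_+,\qquad g_s=\frac{c_1}{\sqrt{nT}}\langle s\rangle^{1-2\alpha}\mathbf 1_{\{|s|\le n\}},\qquad\tilde a=a+a*g.$$
Then $\|g\|_2^2=c_1^2/n$ and $\|g\|_1\le2c_1$.

*Both models belong to the class.* The sequence $a-\mathbf e$ is even, and is convex and decreasing on $s\ge0$. By Pólya's criterion, $A\ge1$. Hence $|\tilde A|\ge1/2$.

Monotonicity gives $g_s\le\|g\|_1/\langle s\rangle$. Splitting $\sum_ja_jg_{s-j}$ at $|j|=|s|/2$ then gives $(a*g)_s\le C\langle s\rangle^{-\alpha}$. Both filters have two coefficients at least $1/4$, so both models satisfy $\Lambda(u)\le e^{-u^2/32}$. They therefore lie in $\mathcal P^*$ for large $K$, uniformly in $n$.

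*The samples are close.* They are the same function of $3n$ consecutive values of $\varepsilon$ and of $\varepsilon+g*\varepsilon$, respectively. The latter vector has a Toeplitz covariance matrix $\Sigma$ with spectrum in $[1/4,4]$. The Kullback–Leibler divergence is therefore at most
$$C\|\Sigma-\mathrm{Id}\|_F^2\le Cn\|2g+g*g\|_2^2\le Cc_1^2.$$

*The densities are separated.* All coefficients are nonnegative, and $\gamma_s\ge c\langle s\rangle^{1-2\alpha}$ for $|s|\le n/4$. Thus
$$\tilde\gamma_0-\gamma_0\ge2\sum_sg_s\gamma_s\ge c\sqrt{T/n}\ge c'r_n.$$
Both variances are bounded above and below, and $h(0)=(2\pi\gamma_0)^{-1/2}$. So $|h(0)-\tilde h(0)|\ge c''r_n$. Le Cam's two-point inequality proves the lower bound. ∎
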